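# A Short Proof of Stone Duality for Monads

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garner, Renata and Wu constructed a contravariant idempotent adjunction between (i) ranked monads on $\mathsf{Set}$ and (ii) localic categories with retrofunctors. They identified its fixed points as the hyperaffine-unary monads and the ample localic categories. We give a short, self-contained proof of this theorem and of its finitary topological version. We use the locale of transitions only through its universal property as a colimit of sheaves, which reduces the adjunction to comparing two lists of equations. The fixed points are then found with a single auxiliary frame of ideals. We also point out one degenerate monad that must be excluded from the statement.

## 1 Introduction

A monad on $\mathsf{Set}$ describes programs by the equations they satisfy. A transition system describes them by what they do: started in some state, a program makes a transition and returns a value. Garner, Renata and Wu [10] showed that these two descriptions are adjoint. A monad $T$ has a *localic behaviour category* $\mathsf{LB}T$ of states and transitions, with a topological counterpart $\mathbb BT$. A localic or topological category $C$ has a monad $\Gamma C$ of sections, with a finitary part $\Gamma_\omega C$. We reprove the two main results of [10].

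**Theorem 4.2.** *There are adjunctions*

$$\mathsf{LB}:\mathsf{Mnd}_r(\mathsf{Set})\rightleftarrows\mathsf{LocRetro}^{\mathrm{op}}:\Gamma,\qquad \mathbb B:\mathsf{Mnd}_\omega(\mathsf{Set})\rightleftarrows\mathsf{TopRetro}^{\mathrm{op}}:\Gamma_\omega .$$

**Theorem 5.12.** *Both adjunctions are idempotent. Their fixed points give equivalences $\mathsf{HUMnd}_r\simeq\mathsf{AmpLocRetro}^{\mathrm{op}}$ and $\mathsf{HUMnd}_\omega\simeq\mathsf{AmpTopRetro}^{\mathrm{op}}$.*

One correction is needed. Call $T$ *exceptional* if $T\emptyset=\emptyset$ and $TA$ is a singleton for every other $A$. This monad satisfies the definition of hyperaffine-unary in [10]. However, $\mathsf{LB}T$ is empty, so $\Gamma\mathsf{LB}T(\emptyset)$ is a singleton and $T$ is not a fixed point. We omit it from $\mathsf{HUMnd}_r$ and $\mathsf{HUMnd}_\omega$, and our proof shows that it is the only exception.

The proof in [10] builds the locale of transitions from a congruence on a free algebra over a Grothendieck Boolean algebra. It determines that congruence through a normal form for infinitary derivations, and uses the result to compute the frames of various pullbacks. It proves ultraparacompactness by a separate argument with covering systems, and takes the structure theory of hyperaffine-unary monads from [8]. Three observations let us do without all of this.

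1. The space of transitions is obtained by gluing copies of the space of states, and the gluing is stable under pullback. This yields the category structure and the adjunction, in locales and in topological spaces at once. We never need to decide when two transitions are equal.
2. For a hyperaffine-unary monad, one frame of ideals gives both injectivity and surjectivity of the unit. We need only a map from its locale to the locale of states, and we do not have to show that this map is invertible.
3. Ultraparacompactness for an arbitrary monad then follows from a triangle identity.

Our only external inputs are the textbook facts listed in Section 2.2. Appendix A checks that our functors are those of [10].

**Related Work.** The theorems, the presentation of the locale of states, and the formulas for the structure maps are from [10], which contains the only earlier proof of the full result that we know. Admissible behaviours and the discrete behaviour category are due to Garner [7]. The equivalence between the fixed points goes back to Garner [8, 9], using work of Cockett and Garner [4].

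Section 5 draws on older ideas. Johnstone [12, 13] related hyperaffine theories to strongly zero-dimensional locales, and the conditional $c(x,y)$ is that of Bergman [2]. The ideal-valued equality $[\![x=y]\!]$ appears in [8], following Fourman and Scott [5]. The commutativity in Lemma 5.3 is also known; see for instance [6, Proposition 82]. We reprove what we need of these results. Our contribution is the route through observations 1–3.

## 2 Preliminaries

We fix notation for monads, list the facts about spaces that we assume, and recall the monad of sections. We work classically, with the axiom of choice.

### 2.1 Monads

Let $T$ be a monad on $\mathsf{Set}$, with unit $\mathsf{ret}$. The bind of $t\in TA$ with $u:A\to TB$ is written $t(u)$ or $(a\leftarrow t;\ u_a)$. If $u$ is constant at $t'$, we write it as $t\gg t'$.

The monad is *ranked* if, for some regular cardinal $\lambda$, every $t\in TA$ is of the form $Tf(t')$ with $f:I\to A$ and $I$ of size less than $\lambda$. It is *finitary* if we can take $\lambda=\omega$. These monads and their monad maps form the categories $\mathsf{Mnd}_r(\mathsf{Set})$ and $\mathsf{Mnd}_\omega(\mathsf{Set})$.

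The set $M=T1$ is a monoid, with product $mn=m\gg n$ and unit $e=\mathsf{ret}\,*$. Put $|t|=t\gg e\in M$. The monad laws give

$$|m|=m,\qquad |t|\gg t'=t\gg t',\qquad |t\gg t'|=|t||t'|,\qquad |t(u)|=(a\leftarrow t;\ |u_a|).\tag{1}$$

We write $\mathbf 0,\mathbf 1\in T2$ for $\mathsf{ret}\,0$ and $\mathsf{ret}\,1$, and $\delta_a:A\to2$ for the characteristic function of $\{a\}$.

### 2.2 Spaces and Sheaves

Let $\mathcal S$ be either $\mathsf{Loc}$ or $\mathsf{Top}$, and call its objects *spaces*. The frame of opens of $Y$ is $\mathcal OY$. Variables ranging over a space denote generalized points, so equations between them are equations between maps.

We regard sets as discrete spaces. A map $p:Y\to A$ is then a *partition* of $Y$, meaning a cover by pairwise disjoint opens $p^{-1}a$, some of which may be empty. Maps out of $Y$ can be defined separately on each part. The copower $A\cdot Z$ is the product $A\times Z$.

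We use presentations of frames by generators and relations, and the adjunction $\mathcal O\dashv\mathrm{pt}$, with $\mathcal O$ fully faithful on sober spaces [11, Chapter II]. We also use the following standard facts.

* **(S1)** The local homeomorphisms into $X$ form a full coreflective subcategory of $\mathcal S/X$. Taking local sections identifies it with $\mathrm{Sh}(X)$.
* **(S2)** Pullback along $f:Y\to X$ preserves local homeomorphisms. It corresponds to the inverse image functor $\mathrm{Sh}(X)\to\mathrm{Sh}(Y)$, which is a left adjoint.
* **(S3)** The functor $\mathcal O$ is an equivalence between Stone spaces and compact zero-dimensional locales.

For (S1) and (S2), see [14, C1.3–C1.4] for locales and [15, Chapter II] for topological spaces. Fact (S3) is classical Stone duality [11, II.4], and is needed only in the finitary case.

### 2.3 Retrofunctors and the Monad of Sections

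A category $C$ internal to $\mathcal S$ has source and target maps $\sigma,\tau:C_1\to C_0$ and identities $\iota$. We write its composition $z\cdot z'$ in diagrammatic order.

**Definition 2.1** ([1, 3]). A *retrofunctor* $F:C\rightsquigarrow D$ consists of maps $F_0:C_0\to D_0$ and $F_1:C_0\times_{D_0}D_1\to C_1$, with the pullback taken over $F_0$ and $\sigma$, such that

* **(R0)** $\sigma F_1(x,z)=x$;
* **(R1)** $F_0\tau F_1(x,z)=\tau z$;
* **(R2)** $F_1(x,\iota F_0x)=\iota x$;
* **(R3)** $F_1(x,z\cdot z')=F_1(x,z)\cdot F_1(\tau F_1(x,z),z')$.

Composition is given by $(GF)_0=G_0F_0$ and $(GF)_1(x,z)=F_1(x,G_1(F_0x,z))$. This defines the categories $\mathsf{LocRetro}$ and $\mathsf{TopRetro}$.

If $F_0$ is invertible and we use it to identify $C_0$ with $D_0$, then $F_1$ is just an identity-on-objects functor $D\to C$. Hence $F$ is invertible exactly when $F_0$ and $F_1$ are.

A *section* of $C$ is a map $s:C_0\to C_1$ with $\sigma s=\mathrm{id}$. The sections form a monoid with unit $\iota$ and product $(s*r)(x)=s(x)\cdot r(\tau sx)$.

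**Definition 2.2.** The set $\Gamma C(A)$ consists of the pairs $(p,s)$ of a map $p:C_0\to A$ and a section $s$. Equivalently, it consists of the maps $C_0\to A\cdot C_1$ over $C_0$. We put $\mathsf{ret}\,a=(a,\iota)$ and

$$\big(a\leftarrow(p,s);\ (q_a,r_a)\big)=(q_a\tau s,\ s*r_a)\quad\text{on }p^{-1}a .$$

On each part of the relevant partition, the monad laws are the category laws of $C$. The monad is ranked, since the number of nonempty parts of $p$ is bounded by the size of $\mathcal OC_0$.

For a retrofunctor $F$, put $F^*s(x)=F_1(x,sF_0x)$ and $\Gamma F(p,s)=(pF_0,F^*s)$. By (R0), $F^*s$ is a section. Axioms (R1)–(R3) give

$$F_0\tau F^*s=\tau sF_0,\qquad F^*\iota=\iota,\qquad F^*(s*r)=F^*s*F^*r,$$

so $\Gamma F$ is a monad map. Also $(GF)^*=F^*G^*$, so $\Gamma$ is a contravariant functor.

The pairs $(p,s)$ for which $p$ factors through a finite subset of $A$ form a finitary submonad $\Gamma_\omega C$. Every monad map from a finitary monad to $\Gamma C$ lands in it.

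## 3 The Behaviour Category

Fix a monad $T$. We construct its spaces of states and transitions, each with a universal property, and derive the category structure from those properties.

### 3.1 The Space of States

**Definition 3.1.** Let $p$ assign a map $p_t:Y\to A$ to each set $A$ and each $t\in TA$. A family of maps $(g_x:Y\to Z)_{x\in TB}$ is *$p$-admissible* if

$$g_{t(u)}=g_{t\gg u_a}\quad\text{on }p_t^{-1}a$$

for all $t\in TA$, $u:A\to TB$ and $a\in A$. We call $p$ a *behaviour on $Y$* if each $p_{t\gg\mathsf{ret}\,b}$ is constant at $b$, and each family $(p_x)_{x\in TB}$ is $p$-admissible.

Behaviours are natural: $p_{Tf(t)}=fp_t$, because both sides equal $f(a)$ on $p_t^{-1}a$.

**Proposition 3.2.** *There is a space $X$ with a behaviour $\beta$ such that $f\mapsto\beta f=(\beta_tf)_t$ is a bijection from maps $Y\to X$ to behaviours on $Y$. The frame $\mathcal OX$ is generated by the complemented opens $[t\mapsto a]=\beta_t^{-1}a$.*

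*Proof.* First let $\mathcal S=\mathsf{Loc}$. Take a generator $[x]$ for each $x\in T2$. Write $[t\mapsto a]$ for $[T\delta_a(t)]$, so that $[x\mapsto1]=[x]$. Present $\mathcal OX$ by the relations

$$\begin{gathered}[t\mapsto a]\wedge[t\mapsto a']=\bot\quad(a\ne a'),\qquad [t\gg\mathsf{ret}\,b\mapsto b]=\top,\\ [t(u)\mapsto b]=\bigvee_a\,[t\mapsto a]\wedge[t\gg u_a\mapsto b].\end{gathered}\tag{2}$$

Taking $u$ constant at $e$ gives $\bigvee_a[t\mapsto a]=\top$. So an interpretation of (2) in $\mathcal OY$ determines maps $p_t:Y\to A$, and the last two relations say that $p$ is a behaviour. Conversely, a behaviour $p$ interprets $[x]$ as $p_x^{-1}1$. By naturality it interprets $[t\mapsto a]$ as $p_t^{-1}a$, and so it satisfies (2). These constructions are mutually inverse.

For $\mathcal S=\mathsf{Top}$, take the space of points of this locale. Behaviours on a topological space $Y$ are the same as behaviours on $\mathcal OY$, so the claim follows from $\mathcal O\dashv\mathrm{pt}$. ∎

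### 3.2 The Space of Transitions

Each $m\in M$ should give a transition out of every state. We take one copy of $X$ for each $m$, and glue the copies as admissibility requires.

**Definition 3.3.** Let $R\subseteq M\times M\times\mathcal OX$ be the set of triples $(t(u),\ t\gg u_a,\ [t\mapsto a])$, for $t\in TA$, $u:A\to M$ and $a\in A$. Define $\sigma:E\to X$ by the coequalizer in $\mathcal S/X$

$$\coprod_{(m,n,U)\in R}U\ \rightrightarrows\ M\cdot X\longrightarrow E,$$

where the two maps include $U$ in the $m$-th and the $n$-th copy of $X$. Write $\hat m:X\to E$ for the restriction of the quotient map to the $m$-th copy.

**Lemma 3.4** (Gluing).

1. *The map $\sigma$ is a local homeomorphism. The $\hat m$ are sections of $\sigma$, and are open embeddings that cover $E$. Every section of $\sigma$ is locally of the form $\hat m$.*
2. *Let $f:Y\to X$. Maps $g:Y\times_XE\to Z$ correspond bijectively to $\beta f$-admissible families $(g_m:Y\to Z)_{m\in M}$, via $g_m(y)=g(y,\hat mfy)$.*

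*Proof.* By (S1) the coequalizer is computed in $\mathrm{Sh}(X)$, where $M\cdot X\to E$ is an epimorphism. This gives (1). By (S1) and (S2), pulling back along $f$ gives a coequalizer

$$\coprod f^{-1}U\ \rightrightarrows\ M\cdot Y\longrightarrow Y\times_XE$$

in $\mathcal S/Y$, and hence in $\mathcal S$. Its universal property is (2). ∎

In particular, the family $(\hat m)_{m\in M}$ is $\beta$-admissible. Maps $E\to Z$ correspond to $\beta$-admissible families of maps $X\to Z$.

### 3.3 The Category Structure

Let $(g_x)_{x\in TB}$ be $\beta$-admissible. Associativity of bind has two consequences.

* **(A1)** For $t'\in TB$, the family $(g_{m\gg t'})_{m\in M}$ is $\beta$-admissible. Indeed, $t(u)\gg t'=(a\leftarrow t;\ u_a\gg t')$.
* **(A2)** For $m\in M$, the family $(g_{m\gg x})_{x\in TB}$ is admissible with respect to $(\beta_{m\gg t})_t$. Indeed, $m\gg t(u)=(m\gg t)(u)$.

By (A2), $(\beta_{m\gg t})_t$ is a behaviour on $X$. So there is a unique $\partial_m:X\to X$ with $\beta_t\partial_m=\beta_{m\gg t}$ for all $t$. Uniqueness gives $\partial_e=\mathrm{id}$ and $\partial_{mn}=\partial_n\partial_m$.

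**Proposition 3.5.** *There is a unique category with objects $X$, morphisms $E$ and source map $\sigma$, in which*

$$\iota=\hat e,\qquad\tau\hat m=\partial_m,\qquad\hat m(x)\cdot\hat n(\partial_mx)=\widehat{mn}(x).\tag{3}$$

We call it $\mathsf{LB}T$ when $\mathcal S=\mathsf{Loc}$, and $\mathbb BT$ when $\mathcal S=\mathsf{Top}$.

*Proof.* The $\beta_t$ are jointly monic, so (A1) shows that $(\partial_m)_m$ is $\beta$-admissible. This defines $\tau$. Also by (A1), each $n\in M$ gives a map $r_n:E\to E$ with $r_n\hat m=\widehat{mn}$.

We claim that $(r_n)_n$ is $\beta\tau$-admissible. This can be checked on the open cover of $E$ by the $\hat m$. There it says that $(\widehat{mn})_n$ is $\beta\partial_m$-admissible, which is (A2). Lemma 3.4(2) with $f=\tau$ now gives a composition $E\times_XE\to E$ satisfying (3).

By the same lemma, the maps $x\mapsto(\hat mx,\hat n\partial_mx)$ are jointly epic into the space of composable pairs, and likewise for triples. This gives uniqueness. It also reduces the category axioms to the monoid laws of $M$ and the equations $\partial_e=\mathrm{id}$ and $\partial_{mn}=\partial_n\partial_m$. ∎

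## 4 The Stone Adjunction

We sort the conditions on a monad map $T\to\Gamma C$ into two groups. The first group will give the data of a retrofunctor, and the second its axioms.

**Lemma 4.1.** *A family of functions $\varphi:TA\to\Gamma C(A)$, written $\varphi(t)=(p_t,s_t)$, is a monad map if and only if both of the following hold.*

* **(a)** *$p$ is a behaviour on $C_0$, the family $(s_m)_{m\in M}$ is $p$-admissible, and $s_t=s_{|t|}$ for all $t$.*
* **(b)** *$p_{m\gg t}=p_t\tau s_m$, $\ s_e=\iota$, and $s_{mn}=s_m*s_n$, for all $t$ and all $m,n\in M$.*

*Proof.* Preservation of bind says that $\varphi(t(u))=\varphi(t)\gg\varphi(u_a)$ on $p_t^{-1}a$. Separating out the case of constant $u$, we see that $\varphi$ is a monad map exactly when

$$\varphi(\mathsf{ret}\,a)=(a,\iota),\qquad\varphi(t\gg t')=(p_{t'}\tau s_t,\ s_t*s_{t'}),\qquad\varphi(t(u))=\varphi(t\gg u_a)\ \text{ on }p_t^{-1}a.\tag{4}$$

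The first two equations give (b), and also $\varphi(t\gg\mathsf{ret}\,b)=(b,s_t)$. This last equation and the third equation of (4) give (a).

Conversely, assume (a) and (b). The first equation of (4) holds because $\mathsf{ret}\,a=e\gg\mathsf{ret}\,a$ and $|\mathsf{ret}\,a|=e$. The second follows from (b) and (1). The third follows from (a) and (1). ∎

**Theorem 4.2.** *There are adjunctions $\mathsf{LB}\dashv\Gamma$ between $\mathsf{Mnd}_r(\mathsf{Set})$ and $\mathsf{LocRetro}^{\mathrm{op}}$, and $\mathbb B\dashv\Gamma_\omega$ between $\mathsf{Mnd}_\omega(\mathsf{Set})$ and $\mathsf{TopRetro}^{\mathrm{op}}$. In both, the unit is $\eta(t)=(\beta_t,\widehat{|t|})$.*

*Proof.* Work in either $\mathcal S$. By Proposition 3.2 and Lemma 3.4(2), the families $\varphi$ satisfying (a) correspond bijectively to the pairs

$$F_0:C_0\to X,\qquad F_1:C_0\times_XE\to C_1$$

satisfying (R0). The correspondence is $p_t=\beta_tF_0$ and $s_m(x)=F_1(x,\hat mF_0x)$.

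By Lemma 3.4(2), it suffices to test (R1) and (R3) at $z=\hat mF_0x$ and $z'=\hat n\tau z$. The remaining axioms then read as follows.

* Axiom (R1) is $F_0\tau s_m=\partial_mF_0$. Composing with the jointly monic $\beta_t$ turns this into $p_t\tau s_m=p_{m\gg t}$.
* Axiom (R2) is $s_e=\iota$.
* Given (R1), axiom (R3) is $s_{mn}=s_m*s_n$, by (3).

These are the conditions (b). So monad maps $T\to\Gamma C$ correspond to retrofunctors $F$ from $C$ to the behaviour category. The identity corresponds to $\eta$, and a general $F$ corresponds to $\Gamma F\circ\eta$. Thus $\eta$ is a universal arrow, which makes the behaviour category functorial in $T$ and left adjoint to $\Gamma$.

If $T$ is finitary, monad maps $T\to\Gamma C$ are the same as monad maps $T\to\Gamma_\omega C$. This gives the second adjunction. ∎

We write $\varepsilon_C$ for the counit, viewed as a retrofunctor out of $C$. The next corollary recovers the description of $X$ in [10], and is not needed later.

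**Corollary 4.3.** *Comodels of $T$ in $\mathcal S$ are the same as actions of the behaviour category on spaces. In particular, $X$ is the terminal comodel.*

*Proof.* Let $\nabla W$ be the indiscrete category on a space $W$. Then $\Gamma\nabla W(A)=\mathcal S(W,A\cdot W)$, and a monad map $T\to\Gamma\nabla W$ is precisely a comodel structure $(p_t,d_t):W\to A\cdot W$. A retrofunctor $\nabla W\rightsquigarrow D$ is precisely an action of $D$ on $W$, with anchor $F_0$. So the objects correspond, by the proof of Theorem 4.2.

A map of spaces is a comodel map when it commutes with all $p_t$ and all $d_m$. By Proposition 3.2 and Lemma 3.4(2), this says that it commutes with the anchors and the actions. Finally, the terminal action of $D$ is the one on $D_0$. ∎

## 5 The Stone Duality

We first find the fixed points among monads. Those among categories will then follow with little further work.

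### 5.1 Hyperaffine-Unary Monads

**Definition 5.1.** An element $h\in TA$ is *affine* if $|h|=e$. Equivalently, it satisfies the *discard* law $h\gg x=x$ for all $x$. It is *hyperaffine* if it also satisfies the *copy* law

$$(a\leftarrow h;\ a'\leftarrow h;\ x_{aa'})=(a\leftarrow h;\ x_{aa})$$

for all families $x$. The monad $T$ is *hyperaffine-unary* if each $t\in TA$ has a unique hyperaffine $\bar t\in TA$ with

$$t=(a\leftarrow\bar t;\ t\gg\mathsf{ret}\,a).\tag{5}$$

We write $\mathsf{HUMnd}_r$ and $\mathsf{HUMnd}_\omega$ for the full subcategories of ranked and of finitary monads that are hyperaffine-unary and not exceptional.

By (1) and (5), $t$ is determined by $\bar t$ and $|t|$.

**Proposition 5.2.** *For every $C$, we have $\Gamma C\in\mathsf{HUMnd}_r$ and $\Gamma_\omega C\in\mathsf{HUMnd}_\omega$.*

*Proof.* The affine elements are the pairs $(q,\iota)$. Binding such a pair with $u$ gives $u_a$ on $q^{-1}a$, so the copy law holds. For $t=(p,s)$ we have $(a\leftarrow(q,\iota);\ t\gg\mathsf{ret}\,a)=(q,s)$. Hence $\bar t=(p,\iota)$ is the unique solution of (5). Finally, if $\mathbf 0=\mathbf 1$ then $C_0$ is empty, and both monads send $\emptyset$ to a singleton. So neither is exceptional. ∎

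From here to the end of Lemma 5.7, let $T\in\mathsf{HUMnd}_r$ and $\mathcal S=\mathsf{Loc}$. By (1), the affine elements form a submonad $H$ of $T$. Call $\phi:TA\to TB$ an *$H$-map* if $\phi(h(u))=h(\phi\circ u)$ for all affine $h$ and all $u$. Every map $x\mapsto x(v)$ is an $H$-map, by associativity.

**Lemma 5.3.**

1. *Every affine $h$ is hyperaffine, and $\bar h=h$. Also $\overline{t\gg\mathsf{ret}\,b}=\mathsf{ret}\,b$ for all $t$ and $b$.*
2. *Affine elements commute: $(a\leftarrow h;\ b\leftarrow k;\ x_{ab})=(b\leftarrow k;\ a\leftarrow h;\ x_{ab})$.*
3. *The map $t\mapsto\bar t$ is an $H$-map.*

*Proof.* (1) If $t$ is affine, equation (5) reads $t=\bar t$. The second claim holds because $\mathsf{ret}\,b$ solves (5) for $t\gg\mathsf{ret}\,b$.

(2) The element $(a\leftarrow h;\ b\leftarrow k;\ \mathsf{ret}(a,b))$ is affine, so it satisfies the copy law. Hence the left side equals

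$$(a\leftarrow h;\ b\leftarrow k;\ a'\leftarrow h;\ b'\leftarrow k;\ x_{a'b}).$$

Now discard the first $h$ and the last $k$.

(3) Let $t=h(v)$ with $h$ affine, and put $k=(a\leftarrow h;\ \overline{v_a})$, which is affine. Using (2), the copy law and (5), we get

$$\begin{aligned}(b\leftarrow k;\ t\gg\mathsf{ret}\,b)&=(a\leftarrow h;\ b\leftarrow\overline{v_a};\ a'\leftarrow h;\ v_{a'}\gg\mathsf{ret}\,b)\\&=(a\leftarrow h;\ b\leftarrow\overline{v_a};\ v_a\gg\mathsf{ret}\,b)=h(v)=t.\end{aligned}$$

So $k=\bar t$ by uniqueness. ∎

### 5.2 The Frame of Ideals

We call the elements of $H2$ *tests*. For a test $c$, let $c(x,y)$ be its bind with the family $1\mapsto x$, $0\mapsto y$. Put

$$c\wedge d=c(d,\mathbf 0)=(i\leftarrow c;\ j\leftarrow d;\ \mathsf{ret}\,ij).$$

This operation is commutative by Lemma 5.3(2), idempotent by the copy law, and has unit $\mathbf 1$.

An *ideal* is a set $I\subseteq H2$ that contains $\mathbf 0$, and contains $h(u)$ whenever $h$ is affine and $u$ takes values in $I$. By associativity, the ideal generated by a set $K\ni\mathbf 0$ is

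$$\{(c\leftarrow k;\ c):k\in HK\}.\tag{6}$$

**Lemma 5.4.** *The ideals form a frame, in which meets are intersections and $\bot=\{\mathbf 0\}$. An ideal is $\top$ exactly when it contains $\mathbf 1$.*

*Proof.* Ideals are closed under intersection, and $\{\mathbf 0\}$ is an ideal by the discard law. An ideal containing $d$ contains $c\wedge d$ for every $c$, which gives the last claim.

For ideals $J$ and $K$, put

$$(J\Rightarrow K)=\{c:c\wedge d\in K\text{ for all }d\in J\}.$$

This is an ideal, since $c\mapsto c\wedge d$ is an $H$-map that fixes $\mathbf 0$. If $I\cap J\subseteq K$ then $I\subseteq(J\Rightarrow K)$, because $c\wedge d\in I\cap J$ for $c\in I$ and $d\in J$. The converse holds because $c\wedge c=c$. So the ideals form a complete Heyting algebra. ∎

Let $S$ be the locale with this frame of opens. For $x,y\in TA$, define

$$[\![x=y]\!]=\{c\in H2:c(x,y)=y\}.$$

We think of it as the part of $S$ on which $x$ and $y$ agree.

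**Lemma 5.5.**

1. *$[\![x=y]\!]$ is an ideal, and it equals $\top$ exactly when $x=y$.*
2. *If $c\in[\![x=y]\!]$, then $c(x,z)=c(y,z)$ for all $z$, and conversely. Hence $[\![x=y]\!]=[\![y=x]\!]$ and $[\![x=y]\!]\wedge[\![y=z]\!]\le[\![x=z]\!]$.*
3. *$[\![x=y]\!]\le[\![\phi x=\phi y]\!]$ for every $H$-map $\phi$.*
4. *For $h\in HA$, the ideals $[\![h=\mathsf{ret}\,a]\!]$, for $a\in A$, partition $S$.*

*Proof.* (1) The $H$-map $c\mapsto c(x,y)$ sends $\mathbf 0$ to $y$ and $\mathbf 1$ to $x$. The preimage of $y$ is an ideal, by the discard law.

(2) If $c(x,y)=y$, then $c(y,z)=c(c(x,y),z)=c(x,z)$ by the discard and copy laws. For the converse, take $z=y$.

(3) We have $c(\phi x,\phi y)=\phi(c(x,y))$.

(4) Let $a\ne a'$. By (2), and by (3) with $\phi=T\delta_a$,

$$[\![h=\mathsf{ret}\,a]\!]\wedge[\![h=\mathsf{ret}\,a']\!]\le[\![\mathsf{ret}\,a=\mathsf{ret}\,a']\!]\le[\![\mathbf 1=\mathbf 0]\!]=\{\mathbf 0\}.$$

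Put $h_a=T\delta_a(h)$. The copy and discard laws give $h_a(h,\mathsf{ret}\,a)=\mathsf{ret}\,a$ and $(a\leftarrow h;\ h_a)=\mathbf 1$. The first equation says that $h_a\in[\![h=\mathsf{ret}\,a]\!]$. The second then shows that the join of these ideals contains $\mathbf 1$. ∎

By part (4), each $t\in TA$ defines a map $p_t:S\to A$ with $p_t^{-1}a=[\![\bar t=\mathsf{ret}\,a]\!]$. In the next lemma we identify opens with maps to the Sierpiński locale.

**Lemma 5.6.** *For each $H$-map $\phi:TB\to TB$ and each $y\in TB$, the family $([\![\phi x=y]\!])_{x\in TB}$ is $p$-admissible. Moreover $p$ is a behaviour, so $p=\beta f$ for a map $f:S\to X$.*

*Proof.* Fix $t\in TA$ and $u:A\to TB$. The $H$-map $x\mapsto(a\leftarrow x;\ t\gg u_a)$ sends $\bar t$ to $t(u)$, by (5). It sends $\mathsf{ret}\,a$ to $t\gg u_a$. Applying Lemma 5.5(3) twice gives

$$p_t^{-1}a\le[\![\phi(t(u))=\phi(t\gg u_a)]\!].$$

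Admissibility now follows from Lemma 5.5(2). Taking $\phi x=\bar x$ and $y=\mathsf{ret}\,b$ shows that $(p_x)_{x\in TB}$ is $p$-admissible. Finally, $p_{t\gg\mathsf{ret}\,b}$ is constant at $b$ by Lemma 5.3(1). ∎

The map $f$ lets us refine covers of $X$ by partitions that come from the monad. We will use the following consequence of (4) and the discard law: for affine $h$,

$$\eta(h(u))=\eta(u_a)\quad\text{on }[h\mapsto a].\tag{7}$$

**Lemma 5.7.** *For every open cover $(U_i)_{i\in I}$ of $X$, there is $h\in HI$ with $[h\mapsto i]\le U_i$ for all $i$.*

*Proof.* Applying (7) to (5) gives $\beta_t=\beta_{\bar t}$. Applying it to $c(d,\mathbf 0)$ gives $[c\wedge d]=[c]\wedge[d]$. Also $[\mathbf 1]=\top$ and $[\mathbf 0]=\bot$. So the opens $[c]$, for tests $c$, form a base of $X$.

Let $K$ be the set of tests $c$ such that $[c]\le U_i$ for some $i$, and choose such an index $\alpha(c)$ for each. The opens $[c]$ with $c\in K$ cover $X$. Hence the ideals $f^{-1}[c]=[\![c=\mathbf 1]\!]$ with $c\in K$ cover $S$.

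If $d\in[\![c=\mathbf 1]\!]$, then $d=d(\mathbf 1,\mathbf 0)=d(c,\mathbf 0)$. So any ideal containing $c$ contains $[\![c=\mathbf 1]\!]$. Therefore $K$ generates the ideal $\top$.

Suppose $I\neq\emptyset$. Then $\mathbf 0\in K$, and (6) gives $k\in HK$ with $\mathbf 1=(c\leftarrow k;\ c)$. By (7),

$$[k\mapsto c]\le[c]\le U_{\alpha(c)} .$$

By naturality of $\beta$, we can take $h=T\alpha(k)$.

Suppose $I=\emptyset$. Then $K=\emptyset$, so $\mathbf 1=\mathbf 0$, and $x=\mathbf 1(x,y)=\mathbf 0(x,y)=y$ for all $x,y\in TA$. As $T$ is not exceptional, $T\emptyset$ has an element. It is affine because $T1$ is a singleton. ∎

**Proposition 5.8.** *The unit $\eta:T\to\Gamma\mathsf{LB}T$ of a ranked monad is invertible if and only if $T\in\mathsf{HUMnd}_r$.*

*Proof.* Necessity follows from Proposition 5.2. So let $T\in\mathsf{HUMnd}_r$.

*Injectivity.* Suppose $\eta(t)=\eta(t')$. Then $p_t=p_{t'}$, so

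$$[\![\bar t=\overline{t'}]\!]\ge\bigvee_a\,p_t^{-1}a\wedge p_{t'}^{-1}a=\top,$$

and $\bar t=\overline{t'}$. Next put $n=|t'|$. By Lemma 5.6, the family $([\![m=n]\!])_{m\in M}$ is $\beta f$-admissible. By Lemma 3.4(2), its $m$-th member therefore depends only on $\hat m$. Since $\widehat{|t|}=\hat n$, we get $[\![\,|t|=n\,]\!]=[\![n=n]\!]=\top$. So $|t|=|t'|$, and hence $t=t'$.

*Surjectivity.* Let $(q,s)\in\Gamma\mathsf{LB}T(A)$. By Lemma 3.4(1), $X$ has an open cover $(U_{a,m})_{(a,m)\in A\times M}$ such that $(q,s)=(a,\hat m)$ on $U_{a,m}$. Take $h\in H(A\times M)$ as in Lemma 5.7, and put

$$t=\big((a,m)\leftarrow h;\ m\gg\mathsf{ret}\,a\big).$$

On $[h\mapsto(a,m)]$, equation (7) gives $\eta(t)=\eta(m\gg\mathsf{ret}\,a)=(a,\hat m)=(q,s)$. These opens cover $X$, so $\eta(t)=(q,s)$. ∎

### 5.3 Ample Categories and the Duality Theorem

**Definition 5.9.** A locale is *zero-dimensional* if its complemented opens form a base. It is *ultraparacompact* if, in addition, every open cover is refined by a partition. By merging parts, we can index that partition by the same set as the cover.

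A localic category $C$ is *ample* if $\sigma$ is a local homeomorphism and $C_0$ is ultraparacompact. A topological category is *ample* if $\sigma$ is a local homeomorphism and $C_0$ is a Stone space. They span the full subcategories $\mathsf{AmpLocRetro}$ and $\mathsf{AmpTopRetro}$.

**Proposition 5.10.** *The category $\mathsf{LB}T$ is ample for every ranked $T$, and $\mathbb BT$ is ample for every finitary $T$.*

*Proof.* In both cases $\sigma$ is a local homeomorphism by Lemma 3.4, and $X$ is zero-dimensional by Proposition 3.2.

In the localic case, let $X'$ be the locale of states of $\Gamma\mathsf{LB}T$. It is ultraparacompact by Proposition 5.2 and Lemma 5.7. A triangle identity gives maps $j:X\to X'$ and $r:X'\to X$ with $rj=\mathrm{id}$. Given a cover of $X$, pull it back along $r$, refine it by a partition, and pull that partition back along $j$. The result refines the original cover.

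In the topological case, $X$ is the set of functions $T2\to2$ satisfying (2). Let $t=Tg(t')$, where $g$ has finite domain. For $a$ outside the image of $g$ we have $[t\mapsto a]=[t'\gg\mathbf 0]$, which is $\bot$ by the first two relations. So the join in (2) may be restricted to the finite image of $g$. Each relation then involves finitely many generators, so $X$ is closed in $2^{T2}$. It has the subspace topology, since the complement of each generator $[x]$ is the generator $[x\mapsto0]$. Thus $X$ is a Stone space. ∎

**Proposition 5.11.** *The counit $\varepsilon_C:C\rightsquigarrow\mathsf{LB}\Gamma C$ of a localic category is invertible if and only if $C$ is ample.*

*Proof.* Necessity follows from Proposition 5.10. Let $C$ be ample, and write $F=\varepsilon_C$ and $D=\mathsf{LB}\Gamma C$. Then $D$ is ample too.

The unit $\eta_{\Gamma C}$ is invertible by Propositions 5.2 and 5.8, so $\Gamma F$ is invertible by a triangle identity. Recall that $\Gamma F(q,s)=(qF_0,F^*s)$, and that identity sections always exist. It follows that $F^*$ is a bijection on sections, and that $q\mapsto qF_0$ is a bijection on $A$-indexed partitions for every $A$.

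*Objects.* Taking $A=2$, we see that $F_0^{-1}$ is an isomorphism between the Boolean algebras of complemented opens. Since $C_0$ is zero-dimensional, $F_0^{-1}$ is surjective.

Next we show that $F_0^{-1}W=\top$ implies $W=\top$. Let $K$ be the set of complemented opens $V\le W$. The opens $F_0^{-1}V$ cover $C_0$, so they are refined by a $K$-indexed partition, which has the form $qF_0$. Since $F_0^{-1}$ reflects order on complemented opens, $q^{-1}V\le V\le W$ for all $V\in K$. Thus $W=\top$.

Now let $F_0^{-1}U\le F_0^{-1}U'$. For each complemented $V\le U$, apply the previous paragraph to $W=\neg V\vee U'$ to get $V\le U'$. Hence $U\le U'$, and $F_0$ is invertible.

*Morphisms.* Identify $C_0$ with $D_0$. Then $F_1:D_1\to C_1$ is a map of sheaves that is bijective on global sections. For complemented $V$, a global section is a pair of sections over $V$ and over $\neg V$. Both sheaves have sections over each of these opens, namely the identities. So $F_1$ is bijective on sections over $V$. The complemented opens form a base, so $F_1$ is invertible. ∎

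**Theorem 5.12.** *Both adjunctions of Theorem 4.2 are idempotent. Their fixed points are the objects of the four categories below, and they restrict to equivalences*

$$\mathsf{HUMnd}_r\simeq\mathsf{AmpLocRetro}^{\mathrm{op}},\qquad\mathsf{HUMnd}_\omega\simeq\mathsf{AmpTopRetro}^{\mathrm{op}}.$$

*Proof.* For $\mathsf{LB}\dashv\Gamma$, Propositions 5.8 and 5.11 identify the fixed points, and any adjunction restricts to an equivalence between its fixed points. By Propositions 5.2 and 5.10, both functors land in the fixed points. So the adjunction is idempotent.

For an ample localic category $C$, the monad $\Gamma C$ is finitary exactly when every partition of $C_0$ has finitely many nonempty parts. By ultraparacompactness, this holds exactly when $C_0$ is compact. Hence $\mathsf{HUMnd}_\omega$ is dual to the category of ample localic categories with compact $C_0$.

The functor $\mathcal O$ identifies this category with $\mathsf{AmpTopRetro}$, as follows.

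* A compact zero-dimensional locale is ultraparacompact, because any cover has a finite refinement by complemented opens, and these can be made disjoint. So by (S3) the spaces of objects correspond.
* A space with a local homeomorphism to a Stone space is locally Hausdorff, and hence sober. So $\mathcal O$ is fully faithful on such spaces.
* By (S1) and (S2), local homeomorphisms into these spaces correspond under $\mathcal O$, as do their pullbacks, since on both sides they are given by the same sheaves.

Every space occurring in the definition of an ample category, or of a retrofunctor between two of them, is built by such pullbacks and has a local homeomorphism to a space of objects. So these structures correspond as well. Partitions and sections are unchanged by $\mathcal O$, and $\Gamma_\omega C=\Gamma C$ when $C_0$ is compact. Therefore $\Gamma_\omega:\mathsf{AmpTopRetro}^{\mathrm{op}}\to\mathsf{HUMnd}_\omega$ is an equivalence.

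By Propositions 5.2 and 5.10, the functors $\mathbb B$ and $\Gamma_\omega$ land in these two subcategories. So the subcategories contain all fixed points, and the adjunction restricts to them. The restricted right adjoint is an equivalence, so the restricted unit and counit are invertible. This identifies the fixed points and proves idempotence. ∎

## A Agreement with the Original Definitions

Nothing above depends on this appendix. It confirms that our theorems concern the same functors as those of [10].

**States.** The presentation (2) is that of the behaviour locale $\mathsf{LB}_0T$. In [10] the middle relation is stated only for $b$ in the return type of $t$. The general case follows on replacing $t$ by $t\gg\mathsf{ret}\,b$.

**Transitions.** By Lemma 3.4(2), an open $W$ of $E$ corresponds, via $w(m)=\hat m^{-1}W$, to a function $w:M\to\mathcal OX$ satisfying

$$w(t(u))\wedge[t\mapsto a]=w(t\gg u_a)\wedge[t\mapsto a].\tag{8}$$

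The opens of $\mathsf{LB}_1T$ in [10] are the functions $w$ such that $w(m)$ and $w(n)$ agree on every complemented open below $[\![m\sim n]\!]$. Here $[\![m\sim n]\!]$ is the join, over finite chains of steps from $m$ to $n$, of the meet of the labels of the steps. A step goes from $t(u)$ to $t(u')$, where $u_a=u'_a$, and has label $[t\mapsto a]$.

If $w$ satisfies (8), its values at the two ends of a step agree on the label. Agreement passes along chains and to joins, so $w$ satisfies the condition of [10]. Conversely, taking $u'$ constant at $u_a$ gives (8). The bound that [10] places on the size of $A$ makes no difference: if $t=Tg(t')$, then (8) for $(t,u,a)$ follows from (8) for the triples $(t',ug,i)$ with $g(i)=a$.

**Structure maps.** In these terms our maps are

$$\sigma^{-1}U=\lambda m.\,U,\qquad\tau^{-1}U=\lambda m.\,\partial_m^{-1}U,\qquad\iota^{-1}w=w(e),$$

and composition has inverse image $w\mapsto\lambda m,n.\,w(mn)$. For a monad map $\varphi$, the retrofunctor $\mathsf{LB}\varphi$ corresponds to $\eta\varphi$ under Theorem 4.2. Its inverse images are therefore $[x]\mapsto[\varphi x]$ and $w\mapsto w\circ\varphi_1$. These formulas, and the formula for $\eta$, are those of [10].

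**The topological case.** Here $X$ is the set of admissible behaviours with the operational topology. The fibre of $E$ over $x$ is the quotient of $M$ by the equivalence relation generated by $t(u)\sim t\gg u_{\beta_t(x)}$. The sets $\hat m(U)$, for $U$ open in $X$, form a base of $E$. This is the topological behaviour category of [10]. Finally, $\Gamma_\omega C(A)$ is the directed union of the sets $\Gamma C(A')$ over finite $A'\subseteq A$, which is the left Kan extension used there.
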